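# The magnetization of Coulomb matter in the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider quantum electrons and nuclei with the full Coulomb interaction in a constant magnetic field. At every temperature $T\ge0$ and every density, the canonical magnetization has a thermodynamic limit for all but countably many field strengths. The limit does not depend on the shape of the container and equals minus the derivative of the bulk free energy. The same holds in the grand canonical ensemble. No smallness, spectral gap or decay of correlations is assumed. The proof rests on volume-independent local bounds for the particle number, the kinetic energy and the electrostatic potential.

## 1. Results

Electrons (species e, charge $-1$) are fermions. Nuclei (species n, integer charge $Z\ge1$) are bosons or fermions. Species $s$ has mass $m_s>0$, charge $e_s$, a finite-dimensional spin space and a Hermitian spin matrix $M_s$. In a bounded open set $\Omega\subset\mathbb R^3$, with Dirichlet conditions,
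$$H=K-B\sum_iM_i+\sum_{i<j}e_ie_jG(x_i-x_j),\qquad K=\sum_ih_i,\quad h_i=\frac{(-i\nabla_i-e_iA_B(x_i))^2}{2m_i}.$$
Here $G(x)=1/(4\pi|x|)$ and $A_B(x)=(0,Bx^1,0)$. We write $\mathcal N=(\mathcal N_{\rm e},\mathcal N_{\rm n})$ for the particle numbers, $|\mathcal N|$ for their sum, $Q$ for the total charge, and $\mathsf B(x,r)$ for a ball.

The *free energy* of $H$ is $-T\ln\operatorname{tr}e^{-H/T}$, or its lowest eigenvalue if $T=0$. An *equilibrium state* $\langle\cdot\rangle$ is the Gibbs state, or for $T=0$ any ground state with definite particle numbers.

The container is $\Omega=LD$, where $D$ is a bounded Lipschitz domain with the following property. Outside a closed set of area zero, $\partial D$ is locally either a smooth graph over the $(x^1,x^2)$-plane or equal to $\mathcal C\times\mathbb R$. Here $\mathcal C$ is a smooth submanifold of $\mathbb R^2$ made of finitely many open arcs of finite length. This includes cubes and other Lipschitz polyhedra in any orientation, and all domains with real-analytic boundary.

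Let $F_L(B)$ be the free energy in one of two ensembles:

* **canonical:** $H$ in the sector $\mathcal N=\sigma_L:=(ZN_L,N_L)$, where $N_L/|LD|\to\rho>0$;
* **grand canonical:** $H-\mu\cdot\mathcal N$ on Fock space, where $\mu\in\mathbb R^2$.

The magnetization is $\mathfrak m_L(B)=-|LD|^{-1}\langle\partial_BH\rangle$.

**Theorem 1.** *Fix $T\ge0$ and either ensemble. For $B>0$ the limit $f(B)=\lim F_L(B)/|LD|$ exists and does not depend on $D$. Moreover:*

1. *$f$ is locally semiconcave: on each compact interval in $(0,\infty)$, $f(B)-CB^2$ is concave for some $C$.*
2. *For every $B>0$,*
$$-f'_-(B)\le\liminf_{L\to\infty}\mathfrak m_L(B)\le\limsup_{L\to\infty}\mathfrak m_L(B)\le-f'_+(B).$$
*Hence $\mathfrak m_L(B)\to-f'(B)$ wherever $f$ is differentiable, and so for all but countably many $B$.*
3. *The two limits satisfy $f^{\rm c}(\rho,B)=\max_\mu[\rho(Z\mu_{\rm e}+\mu_{\rm n})+f^{\rm gc}(\mu,B)]$. If $\mu$ is a maximizer and $f^{\rm gc}(\mu,\cdot)$ is differentiable at $B$, both magnetizations converge to the same limit.*

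Let $n_z$ and $K_z$ be the particle number and the kinetic energy (as a quadratic form) in $\mathsf B(z,1)$. Let $\phi=\sum_ie_iG(\cdot-x_i)$.

**Theorem 2.** *In either ensemble, for $T\ge0$, $B\ge0$ and $p<\infty$, there is $C$ such that for all large $L$,*
$$\sup_{z\in\mathbb R^3}\Big\langle n_z^p+K_z+\int_{\mathsf B(z,1)}\phi^2\Big\rangle\le C.\tag{1}$$

### Previous work

Cornean [1] proved convergence of the canonical magnetization for the ideal Bose gas in a cube, following [2, 3]. He asked about fermions at low temperature and about higher derivatives. For independent particles, all grand canonical susceptibilities are now known to converge [4], also in random media [5], and the magnetization has been identified with the edge current [6].

With interactions, the best result we know is that of Lampart, Moscolari, Teufel and Wessel [7]. It treats two-dimensional lattice fermions with bounded finite-range interactions. It assumes local indistinguishability of the Gibbs state, which is known at high temperature.

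For Coulomb matter, the limit of the *free energy* is due to Lieb and Lebowitz [8] for $B=0$. Hainzl, Lewin and Solovej [9] proved it in a magnetic field, in the grand canonical ensemble. Local laws for classical Coulomb gases were proved by Armstrong and Serfaty [10].

To our knowledge, Theorem 2, the semiconcavity, and all statements about the magnetization in Theorem 1 are new. We obtain no rate of convergence, and we do not exclude first-order transitions in $B$.

### Outline

The usual convexity argument for derivatives fails here. Since $A_B$ has size $L$, the obvious upper bound on $F_L''$ is of order $L^5$ rather than $L^3$.

We improve this bound to $L^4$. It then suffices to compute the increments of $F_L$ over field changes of size $1/L$, with error $o(L^2)$. We compensate such a change by a flux-preserving deformation that moves only a small fraction of the wall. The displaced matter is then cut into cubes and moved back. Theorem 2 shows that cutting Coulomb matter costs only the area of the cut.

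## 2. Removing and inserting a particle

### Auxiliary Hamiltonians

Put $\mathcal Z=\{y\in\mathbb Z^3:\mathsf B(y,2)\subset\Omega\}$. Call $\Omega$ *admissible* if the balls $\mathsf B(y,r_0)$, $y\in\mathcal Z$, cover it. Since $D$ is Lipschitz, we can fix $r_0$ so that $L\Phi(D)$ is admissible for large $L$ and every diffeomorphism with $\|\Phi'-I\|\le\frac12$.

We use the kernels
$$\mathcal G(x,y)=(-\Delta+w)^{-1}(x,y)+\tau,\qquad w=t1_O,\quad t,\tau\in[0,1],\quad t\tau=0,$$
where $O$ is a bounded union of unit balls. Let $Y_k(x)=e^{-k|x|}G(x)$. Then $Y_1\le(-\Delta+w)^{-1}\le G$, both pointwise and as operators. The kernel $\mathcal G-G$ is continuous and bounded by $1$.

For a configuration $X=(x_i)$ define
$$\nu=\sum_ie_i\delta_{x_i},\qquad\phi=\mathcal G\nu,\qquad\phi_i=\sum_{j\ne i}e_j\mathcal G(x_i,x_j),$$
$$W=\tfrac12\sum_ie_i\phi_i+\tfrac12\sum_ie_i^2(\mathcal G-G)(x_i,x_i).$$
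Thus $(-\Delta+w)\phi=\nu$. For $w=0$, $W$ is the Coulomb energy plus $\tau Q^2/2$. On Fock space let
$$H_U=K-B\sum_iM_i+W+U(\mathcal N),\qquad |U(\sigma)-U(\sigma')|\le\Lambda|\sigma-\sigma'|,$$
where $|\cdot|$ is the $\ell^1$ norm on sectors. Its free energy is $F_U$.

Unless indicated, constants depend only on the particle data, $T$, $r_0$, $\Lambda$, an upper bound for $B$, and the order of the moments considered.

A *weight* is a function $\chi>0$ with $|\nabla\chi|\le C_0\chi$. Write
$$\theta=\sqrt\chi,\qquad\chi_i=\chi(x_i),\qquad N_\chi=\sum_i\chi_i,\qquad K_\chi=\sum_i\theta_ih_i\theta_i.$$

**Lemma 3 (weighted stability).** *For $k\ge2C_0+2$ and $\epsilon>0$,*
$$\sum_{i\ne j}\theta_i\theta_je_ie_jY_k(x_i-x_j)\ge-\epsilon K_\chi-C_{\epsilon,k}N_\chi.$$

*Proof.* We first prove a weighted form of Baxter's inequality (see [11]). The Fefferman–de la Llave decomposition [12, 13] reads
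$$Y_k=\int_0^\infty g(r)\,1_{\mathsf B(0,r/2)}*1_{\mathsf B(0,r/2)}\,dr,\qquad 0\le g(r)=-\tfrac2\pi(Y_k''/r)'\le Cr^{-5}e^{-kr/2}.$$
Consider the charges $q_i=\theta_ie_i$ in one ball of diameter $r$, and let $\bar q=\max|q_i|$. The sum $\sum_{i\ne j}q_iq_j$ is nonnegative unless both species are present. If there are $m\ge1$ electrons, it is at least
$$\Big(\sum q_i\Big)^2-\bar q\sum q_i-2\bar q\sum_{\rm el}|q_i|\ge-3m\bar q^2.$$
Also $\bar q^2\le Z^2e^{C_0r}\chi_i$ for every $i$ in the ball. Integrating over the balls, the left side of the lemma is at least $-C\sum_{\rm el}\chi_i/d(x_i)$, where $d$ is the distance to the nearest nucleus.

Fix the nuclei. Let $0\le\gamma\le1$ be the one-body density matrix of an electronic state, with density $\varrho$. The magnetic Lieb–Thirring inequality [11] states that $\operatorname{tr}h\gamma'\ge c\|\gamma'\|^{-2/3}\int\varrho_{\gamma'}^{5/3}$ for $\gamma'\ge0$. Apply it to $\gamma'=\zeta_y\theta\gamma\theta\zeta_y\le C\chi(y)$, where $\sum_y\zeta_y^2=1$ is a partition of unity at unit scale. The IMS formula gives
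$$\operatorname{tr}\theta h\theta\gamma\ge c\int\chi\varrho^{5/3}-C\int\chi\varrho.$$
Finally, for any $\epsilon'>0$,
$$\int\frac{\chi\varrho}{d}\le\int\chi\varrho+\epsilon'\int\chi\varrho^{5/3}+C_{\epsilon'}\int_{d<1}\chi d^{-5/2},$$
and the last integral is at most $C\sum_{\rm nuc}\chi_i$. ∎

Take $\chi=1$. The kernel $\mathcal G-Y_2$ is continuous, has bounded diagonal, and dominates the operator $Y_1-Y_2$, whose symbol is at least $c(1+|p|)^{-4}$. Therefore
$$\sum_ie_i\phi_i\ge-\tfrac12K-C|\mathcal N|+c_\Omega Q^2.\tag{2}$$
Since $K\ge c_\Omega\mathcal N_{\rm e}^{5/3}$, we get $H_U\ge\frac12K+c_\Omega|\mathcal N|^{5/3}-C_{\Omega,U}$. So equilibrium states exist, and $\langle|\mathcal N|^p(1+K)\rangle<\infty$ for all $p$.

The diamagnetic bound on the heat kernel gives, in any bounded open $\Omega$,
$$T\ln\operatorname{tr}e^{-(K/2+|\mathcal N|)/T}\le C|\Omega|.\tag{3}$$

### Balance inequalities

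Write an equilibrium state as $\sum_kp_k|\Psi_k\rangle\langle\Psi_k|$ with $H_U\Psi_k=E_k\Psi_k$. For $\lambda>0$ we have the energy–entropy inequality (cf. [14])
$$\mathcal D(A):=\sum_kp_k\langle A\Psi_k,(H_U-E_k)A\Psi_k\rangle\ge T\ln\lambda\,\langle A^*A\rangle-T\lambda\langle AA^*\rangle.\tag{4}$$
For $T=0$ this is clear. For $T>0$ it follows by expanding in eigenvectors, since
$$p_k(E_l-E_k)=Tp_k\ln(p_k/p_l)\ge T(p_k\ln\lambda-\lambda p_l).$$

The same proof gives a *sector version*. Suppose the state is in equilibrium in a sector $\sigma$, and $A$ maps $\sigma$ to $\sigma'$. Then the right side of (4) gains the term $(F(\sigma')-F(\sigma))\langle A^*A\rangle$, where $F$ is the sector free energy, and $\langle AA^*\rangle$ is evaluated in $\sigma'$.

We also use, for real Lipschitz $u$ that need not be symmetric,
$$\langle u\Psi_k,(H_U-E_k)u\Psi_k\rangle=\sum_j\frac{\|(\nabla_ju)\Psi_k\|^2}{2m_j}.\tag{5}$$
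Below, $g$ is a function of the configuration that is symmetric within each species and Lipschitz in each sector. We put $|\nabla g|^2=\sum_j|\nabla_jg|^2$.

**Lemma 4 (removal).** *Let $g>0$ and $|\nabla g|$ be polynomially bounded in $|\mathcal N|$, and let $g(X\cup x)\le Cg(X)$. Then*
$$\tfrac12\langle gK_\chi g\rangle+\Big\langle g^2\sum_i\chi_ie_i\phi_i\Big\rangle\le C\Big\langle g^2\Big(N_\chi+\int_\Omega\chi\Big)\Big\rangle+C\langle N_\chi|\nabla g|^2\rangle.$$

*Proof.* Fix a species $s$. Let $u_m$ be an eigenbasis of its operator $h$, with eigenvalues $\epsilon_m$. Put $A_m=a_s(\theta u_m)g$, where $a_s$ is the annihilation operator. The Hamiltonian without particle $i$ is $H_U-h_i-e_i\phi_i+O(1)$. So Parseval's identity and (5) give
$$\sum_m\mathcal D(A_m)\le\sum_{i\in s}\big\langle C|\nabla(\theta_ig)|^2+Cg^2\chi_i-g\theta_ih_i\theta_ig-g^2\chi_ie_i\phi_i\big\rangle.$$
For $T=0$, use (4) and sum over species.

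For $T>0$, use (4) with $\lambda_m=e^{-\epsilon_m/2T}$. The logarithmic terms sum to $-\frac12\sum_{i\in s}\langle g\theta_ih_i\theta_ig\rangle$. Next expand $\sum_m\lambda_m\|g\,a_s^*(\theta u_m)\Psi_k\|^2$ into direct and exchange terms. Both contain the kernel of $\theta e^{-h/2T}\theta$, and $e^{-h/2T}$ is dominated pointwise by the free heat kernel. The direct term contributes at most $C\langle g^2\rangle\int_\Omega\chi$. By Schur's test and the hypothesis on $g$, the exchange term contributes at most $C\langle g^2N_\chi\rangle$. Sum over species. ∎

Fix a radial probability density $\eta$ with $\sqrt\eta\in C_c^\infty(\mathsf B(0,1))$, and let $\eta_\ell=\ell^{-3}\eta(\cdot/\ell)$. Put
$$\Theta_x(X)=\min\{1,(\operatorname{dist}(x,X)/\ell-1)_+\}.$$

**Lemma 5 (insertion).** *If $\ell\le1$, $\mathsf B(x,\ell)\subset\Omega$ and $0\le g\le1$, then for either species*
$$-e_s\langle\Theta_x^2g^2\,\phi*\eta_\ell(x)\rangle\le C\ell^{-2}\langle g^2\rangle+C\langle|\nabla g|^2\rangle+T\big\langle\max_ig(X\setminus x_i)^2\big\rangle.$$

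*Proof.* Choose a one-particle state $u$ with $|u|^2=\eta_\ell(\cdot-x)$, with a gauge phase such that $\langle u,hu\rangle\le C\ell^{-2}$. Put $A=a_s^*(u)\Theta_xg$. The terms in the (anti)symmetrization of $u\otimes\Theta_xg\Psi$ have disjoint supports, so there are no exchange terms. Hence $A^*A=\Theta_x^2g^2$, and by (5),
$$\mathcal D(A)\le C\langle|\nabla(\Theta_xg)|^2\rangle+\langle\Theta_x^2g^2(C\ell^{-2}+e_s\phi*\eta_\ell(x))\rangle.$$
Also $|\nabla\Theta_x|\le\ell^{-1}$. By Cauchy–Schwarz,
$$\langle AA^*\rangle\le\Big\langle\sum_i1_{\mathsf B(x,\ell)}(x_i)(\Theta_xg)^2(X\setminus x_i)\Big\rangle,$$
and at most one term of this sum is nonzero. Apply (4) with $\lambda=1$. ∎

## 3. Local bounds

**Proposition 6.** *The bound (1), with $\phi=\mathcal G\nu$, holds in every equilibrium state of every $H_U$ on an admissible domain.*

Removal will bound the local density by the potential, and insertion will bound the potential by the density. The exponents leave room to close the estimate. The use of a Green function as a weight goes back to the ionization bound of Benguria and Lieb [15].

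### Step 1: the weight

Let $\mathsf B_z=\mathsf B(z,r_0+3)$ and $\Omega^+=\bigcup_{y\in\mathcal Z}\mathsf B_y$. Fix $z\in\mathbb R^3$ and $\varepsilon\in(0,1]$. By Lax–Milgram on the space $\{u\in H^1_{\rm loc}(\mathbb R^3):\nabla u\in L^2\}$, there is $\chi=\chi^z$ such that
$$\int\nabla\chi\cdot\nabla u+\varepsilon\int_{\Omega^+}\chi u=\int_{\mathsf B_z}u\tag{6}$$
for all $u$ in that space. Testing with its negative part shows $\chi\ge0$.

Near infinity $\chi$ is harmonic with finite Dirichlet integral. So it has a limit $\chi_\infty\ge0$, and $\nabla\chi=O(|x|^{-2})$. Since $(1-\Delta)\chi\ge1_{\mathsf B_z}$, we have $\chi\ge Y_1*1_{\mathsf B_z}\ge c$ on $\mathsf B_z$. Thus $|\Delta\chi|\le C\chi$ everywhere. Harnack's inequality and the interior gradient estimate give $|\nabla\chi|\le C_0\chi$. These constants do not depend on $\varepsilon$.

Taking $u=1$ in (6) gives
$$\int_{\Omega^+}\chi=|\mathsf B_z|/\varepsilon.\tag{7}$$

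### Step 2: an electrostatic inequality

Let $a_y$ be the mean of $\phi$ over $\mathsf B(y,1)$, and put
$$P_z^2=\int_{\mathsf B_z}\phi^2+\int_{\Omega^+}\chi\phi^2.$$
We claim that for suitable fixed $\varepsilon$ and $k$, every configuration satisfies
$$\sum_i\chi_ie_i\phi_i\ge\sum_{i\ne j}\theta_i\theta_je_ie_jY_k(x_i-x_j)+\tfrac\varepsilon2P_z^2-\sum_{y\in\mathcal Z}\chi(y)a_y^2-CN_\chi.\tag{8}$$

First let $\nu\in C_c^\infty(\Omega)$, and write $(u,v)_*=\int\chi(\nabla u\cdot\nabla v+wuv)$. Integrate by parts and use (6) with $u=\phi^2$. The boundary term at infinity is $\chi_\infty\tau Q^2\ge0$, so
$$\int\chi\nu\phi\ge\|\phi\|_*^2+\tfrac12\int_{\mathsf B_z}\phi^2-\tfrac\varepsilon2\int_{\Omega^+}\chi\phi^2.$$
Put $v=Y_k*(\theta\nu)$, $\psi=v/\theta$ and $u=\phi-\psi$. For large $k$, $\psi$ decays exponentially, and
$$(\phi,\psi)_*=\int\theta\nu v-\int\psi\nabla\chi\cdot\nabla u+\tfrac12\int\psi^2\Delta\chi,$$
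$$\|\psi\|_*^2=\int|\nabla v|^2+\int\Big(w+\frac{\Delta\theta}\theta\Big)v^2,\qquad\int\theta\nu v=\int|\nabla v|^2+k^2\int v^2.$$
Therefore
$$\|\phi\|_*^2=\|u\|_*^2+2(\phi,\psi)_*-\|\psi\|_*^2\ge\int\theta\nu v+\tfrac12\int\chi|\nabla u|^2+(k^2-C)\int v^2.$$
Poincaré's inequality for $u$ on each $\mathsf B_y$ gives
$$\int_{\Omega^+}\chi\phi^2\le C'\Big(\int\chi|\nabla u|^2+\int v^2+\sum_{y\in\mathcal Z}\chi(y)a_y^2\Big).$$
Here $C$ and $C'$ are independent of $\varepsilon$ and $k$. Fix $\varepsilon\le1/(2C')$, and fix a large $k$ with $k^2\ge C+1$ to which Lemma 3 applies. Then
$$\int\chi\nu\phi-\int\theta\nu\,Y_k*(\theta\nu)\ge\tfrac\varepsilon2P_z^2-\sum_{y\in\mathcal Z}\chi(y)a_y^2.$$
The left side is a quadratic form in $\nu$ with kernel
$$\tfrac12(\theta(x)-\theta(y))^2\mathcal G(x,y)+\theta(x)\theta(y)(\mathcal G-Y_k)(x,y).$$
This kernel is continuous and is $O(\chi(x))$ on the diagonal. When mollified point charges converge to point charges, $\phi$ converges in $L^2_{\rm loc}$. This proves (8).

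### Step 3: the potential controls the density

Write $N_z=N_\chi=N_z^{\rm e}+N_z^{\rm n}$. In each unit cube a gauge change makes $A_B$ bounded. Filling Neumann eigenvalues shows that $m$ electrons in the cube have kinetic energy at least $cm^{5/3}-Cm$. By Hölder's inequality and (7),
$$K_\chi\ge c(N_z^{\rm e})^{5/3}-CN_z.\tag{9}$$
Let $\zeta$ be a cutoff with bounded derivatives, equal to $1$ on $\Omega$ and supported in $\Omega^+$. Then
$$|ZN_z^{\rm n}-N_z^{\rm e}|=\Big|\int\phi\,(-\Delta+w)(\zeta\chi)\Big|\le C\int_{\Omega^+}\chi|\phi|\le CP_z.$$
Combine this with (8), (9) and Lemmas 3 and 4, and absorb the terms linear in $N_z$. The result is
$$\langle gK_\chi g\rangle+\langle g^2(N_z^{5/3}+P_z^2)\rangle\le C\Big\langle g^2\Big(1+\sum_{y\in\mathcal Z}\chi(y)a_y^2\Big)\Big\rangle+C\langle N_z|\nabla g|^2\rangle.\tag{10}$$
By (7), $\sum_{y\in\mathcal Z}\chi(y)\le C$.

Fix $q\ge4$ and write $\|\cdot\|_q=\langle|\cdot|^q\rangle^{1/q}$. Define
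$$R_z=(1+N_z^{5/3}+a_z^2)^{1/2},\qquad\mathfrak r=\max_{z\in\mathcal Z}\|R_z\|_q,\qquad\mathfrak a=1+\max_{z\in\mathcal Z}\|a_z\|_q.$$
These numbers are finite. Adding one particle changes $N_z$ and $a_z$ by at most $C$.

We need a bound on $\nabla a_z$. We have $a_z=\sum_ie_i(\alpha(x_i)+\tau)$, where $\alpha$ is $(-\Delta+w)^{-1}$ applied to the normalized indicator of $\mathsf B(z,1)$. It satisfies $0<\alpha\le C$ and $\int(|\nabla\alpha|^2+w\alpha^2)\le C$. Interior estimates give
$$\sup_{\mathsf B_y}|\nabla\alpha|^2\le C\int_{2\mathsf B_y}|\nabla\alpha|^2+C\sup_{2\mathsf B_y}|\Delta\alpha|^2.$$
For $y$ near $z$ the last supremum is bounded. For the other $y$ it is at most $C\int_{3\mathsf B_y}w\alpha^2$, by Harnack's inequality and because $O$ is a union of unit balls. Hence $|\nabla a_z|^2\le\sum_{y\in\mathcal Z}c_yN_y$ with $c_y\ge0$ and $\sum c_y\le C$.

Also $|\nabla R_z|^2\le C(N_z+|\nabla a_z|^2)$ and $N_y\le R_y^{6/5}$. So for $z\in\mathcal Z$,
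$$\big\||\nabla a_z|^2+|\nabla R_z|^2\big\|_{5q/6}\le C\mathfrak r^{6/5}.\tag{11}$$

Take $g=R_z^{(q-2)/2}$ in (10). Hölder's inequality gives
$$\langle R_z^{q-2}(N_z^{5/3}+P_z^2)\rangle\le C\mathfrak r^{q-2}\mathfrak a^2+C\mathfrak r^{q-8/5}.$$
Since $a_z^2\le CP_z^2$ and $\mathfrak a\le2\mathfrak r$, we conclude that
$$\mathfrak r\le C\mathfrak a,\qquad\langle R_z^{q-2}P_z^2\rangle\le C\mathfrak r^q\quad(z\in\mathcal Z).\tag{12}$$

### Step 4: the density controls the potential

Fix $z\in\mathcal Z$ and a species $s$. Put $b=-\operatorname{sgn}(e_s)a_z$. For $\lambda\ge\lambda_0$, a large constant, apply Lemma 5 with
$$\ell=\lambda^{-4/9},\qquad g=\min\{1,(b/\lambda-1)_+\},$$
and average over $x\in\mathsf B(z,1)$.

We have $\Theta_x=1$ except on a set of $x$ of measure at most $CN_z\ell^3$. Convolution with $\eta_\ell$ changes $1_{\mathsf B(z,1)}$ by at most $C\ell^{1/2}$ in $L^2$. So the average of $\Theta_x^2\,\phi*\eta_\ell(x)$ differs from $a_z$ by at most $C(\ell^{1/2}+N_z^{1/2}\ell^{3/2})P_z$. It follows that
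$$\lambda\langle1_{b>2\lambda}\rangle\le C\Big\langle1_{b>\lambda/2}\Big(\lambda^{8/9}+\lambda^{-2}|\nabla a_z|^2+(\lambda^{-2/9}+\lambda^{-2/3}N_z^{1/2})P_z\Big)\Big\rangle.$$
Multiply by $\lambda^{q-2}$ and integrate over $\lambda\ge\lambda_0$. Using $b\le R_z$ and $N_z^{1/2}\le R_z^{3/5}$, and then (11) and (12), we obtain
$$\langle b_+^q\rangle\le C+C\big\langle R_z^{q-1/9}+R_z^{q-3}|\nabla a_z|^2+R_z^{q-16/15}P_z\big\rangle\le C\mathfrak r^{q-1/15}.$$
The two species give both signs of $a_z$. Thus $\mathfrak r^q\le C\mathfrak a^q\le C\mathfrak r^{q-1/15}$, and so $\mathfrak r\le C$.

This bounds all moments of the local particle numbers. Inequality (10), with $g=1$ and arbitrary $z\in\mathbb R^3$, bounds the other two terms of (1). Proposition 6 is proved. ∎

### A local formula for the energy

Let $\tau=0$. Put $\tilde\nu=\eta*\nu$, $\phi_{\rm sr}=G*(\nu-\tilde\nu)$ and $G_{\rm sr}=G-\eta*\eta*G$. By Newton's theorem, $\phi_{\rm sr}$ vanishes at distance greater than $1$ from the particles, and $G_{\rm sr}$ has range $2$. We have
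$$W=\sum_{i<j}e_ie_jG_{\rm sr}(x_i-x_j)-c_0\sum_ie_i^2+\min_{\operatorname{div}E=\tilde\nu+\kappa}\int\Big(\frac{|E|^2}2+\frac{\kappa^2}{2w}+\phi_{\rm sr}\kappa\Big).\tag{13}$$
Here $c_0=\frac12(\eta*\eta*G)(0)$, $E$ and $\kappa$ are in $L^2$, and $\kappa=0$ where $w=0$.

Indeed, minimizing over $E$ leaves the Coulomb energy of the points plus
$$\int\Big(\kappa\,G*\nu+\tfrac12\kappa\,G*\kappa+\frac{\kappa^2}{2w}\Big).\tag{14}$$
This is minimal at $\kappa=-w\phi$, with value $\frac12\iint(\mathcal G-G)\,d\nu\,d\nu$. The optimal field is $E=-\nabla(\phi-\phi_{\rm sr})$.

In any state satisfying (1) for all $p$, and for balls $\mathsf B$ of a fixed radius,
$$\Big\langle\int_{\mathsf B}|E|^2+\sum_{i\ne j:\ x_i,x_j\in\mathsf B}|x_i-x_j|^{-1}\Big\rangle\le C.\tag{15}$$
For the first term, apply Caccioppoli's inequality to $-\Delta(\phi-\phi_{\rm sr})=\tilde\nu-w\phi$. The local $L^2$ norms of $\tilde\nu$ and $\phi_{\rm sr}$ are bounded by local particle numbers. For the second, let $n$ be the number of particles in $\mathsf B$. Use $|x|^{-1}\le n^{-1}|x|^{-2}+n$, then the Hardy and diamagnetic inequalities in the variable $x_i\in\mathsf B$. This bounds the sum by $C$ times the local kinetic energy plus $Cn^3$.

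## 4. The canonical ensemble

Proposition 6 contains the grand canonical case of Theorem 2. The next proposition completes the proof.

**Proposition 7.** *Canonical equilibrium states satisfy (1). There is $\Lambda$ such that, with $U_L(\sigma)=\Lambda|\sigma-\sigma_L|$ and $w=\tau=0$,*
$$F_L(B)=F_{U_L}(LD,B)+O(L).\tag{16}$$
*All constants, including $\Lambda$, are uniform for bounded $B$ and large $L$.*

*Proof.* Let $\mathcal F(\sigma)$ be the free energy of $H+Q^2/2$ in the sector $\sigma$. This is the case $\tau=1$, $U=0$. Put $\Delta_s^\pm=\mathcal F(\sigma\pm1_s)-\mathcal F(\sigma)$. We need three estimates.

The sector version of Lemma 4 with $\chi=g=1$, together with (2), gives
$$\sum_s\sigma_s\Delta_s^-\le C(|\sigma|+L^3),\tag{17}$$
where terms with $\sigma_s=0$ are omitted.

Suppose $|\sigma|\le C_1L^3$, and let $\Omega'=\{x:\mathsf B(x,1)\subset\Omega\}$. For small $\ell=\ell(C_1)$, every configuration has $\int_{\Omega'}\Theta_x^2dx\ge|\Omega'|/2$. The sector version of Lemma 5 with $g=1$, integrated over $\Omega'$, gives
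$$\Delta_s^+\le C+e_s\bar\phi,\qquad\bar\phi=\frac{\int_{\Omega'}\langle\Theta_x^2\,\phi*\eta_\ell(x)\rangle dx}{\int_{\Omega'}\langle\Theta_x^2\rangle dx}.\tag{18}$$

Finally,
$$\mathcal F(\sigma)\ge Q^2/2-C(|\sigma|+L^3),\qquad\mathcal F(0,n)\le Cn^2.\tag{19}$$
The first bound follows from (2) for the Coulomb kernel and (3). For the second, place the nuclei in disjoint balls of radius $cn^{-1/3}$.

Call $\sigma$ *$\Lambda$-good* if $\mathcal F(\sigma')\ge\mathcal F(\sigma)-\Lambda|\sigma'-\sigma|$ for all $\sigma'$. For such $\sigma$ take $U=(\Lambda+1)|\cdot-\sigma|$ and $\tau=1$. Then $F_U=\mathcal F(\sigma)+O(1)$, and the sector $\sigma$ has probability at least $c(T)>0$. By Proposition 6, equilibrium states of a good sector satisfy (1). We show that $\sigma_L$ is good.

The mean of $\phi$ over a sphere of radius $CL$ enclosing $\Omega$ is $Q(\tau+c/L)$. So (1) implies
$$\langle Q^2\rangle\le C(\tau+1/L)^{-2}.\tag{20}$$

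Let $N'\in[N_L/2,N_L]$ be an integer, and let $\sigma$ minimize $\mathcal F(\sigma)+\Lambda|\sigma_{\rm n}-N'|$. Then $\Delta_{\rm e}^\pm\ge0$. Comparison with $(0,\sigma_{\rm n})$ and (19) give $|\sigma|\le C(\sigma_{\rm n}+L^3)$, with $C$ independent of $\Lambda$.

* If $\sigma_{\rm n}>N'$, then $\Delta_{\rm n}^-\ge\Lambda$, and (17) gives $\Lambda\le C$.
* If $\sigma_{\rm n}<N'$, then (18) gives $\Lambda\le\Delta_{\rm n}^++Z\Delta_{\rm e}^+\le C$.

So for a fixed large $\Lambda$ we have $\sigma_{\rm n}=N'$, and $\sigma$ is $\Lambda$-good. By (20) its charge satisfies $|Q|\le C_2$, with $C_2$ independent of $N'$.

Choose $N'=N_L-\lceil C_2\rceil$. Then $\sigma_L$ is reached from $\sigma$ by a bounded number of insertions. In a $\Lambda$-good sector, (1) gives $|\bar\phi|\le C$, so $\Delta_s^+\le C$ by (18). Hence the next sector is $(2\Lambda+C)$-good. It follows that $\sigma_L$ is good with a constant independent of $L$.

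Since $Q=0$ in $\sigma_L$, this proves (1). After enlarging $\Lambda$, it also proves $F_{U_L}=F_L+O(1)$ at $\tau=1$. As a function of $\tau$, $F_{U_L}$ is nondecreasing and concave, with supergradient $\langle Q^2\rangle/2$. Integrating (20) over $\tau\in[0,1]$ gives (16). ∎

## 5. Cutting and rearranging matter

Let $r\ge20$. Let $\mathcal K$ be a finite family of closed cubes of the grid $r\mathbb Z^3$, with union $\Sigma$. Select $n$ of its cubes that lie in $\Omega$. Call the other cubes of $\mathcal K$ that meet $\Omega$ *discarded*, and let $b$ be their number.

Let $S$ be the union of the discarded cubes and the boundaries of all cubes of $\mathcal K$. Put $d=\operatorname{dist}(\cdot,S)$.

Define the *decoupled system* by three changes to $H_U$:

* take $w=1_{\{d<5\}}$ and $\tau=0$;
* confine the particles to $\Omega\cap\{d>2\}$;
* require $E$ and $\kappa$ in (13) to vanish on $\{d<1\}$.

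Call its interaction $W^{\rm dec}$. Apart from $U(\mathcal N)$, its Hamiltonian is a sum of independent parts, one for the exterior of $\Sigma$ and one for each selected cube. Empty cubes contribute zero. The selected cubes are unitarily equivalent by magnetic translations. Hence the free energy $F_U^{\rm dec}$ depends on the geometry only through $r$, $\Sigma$, $\Omega\setminus\Sigma$ and $n$.

**Proposition 8.** *For admissible $\Omega$, the Coulomb free energy ($w=\tau=0$) satisfies*
$$|F_U(\Omega)-F_U^{\rm dec}|\le C\mathcal A,\qquad\mathcal A=r^2\,\#\mathcal K+r^3b.$$

*Proof.* The set $\{d<10\}$ is covered by $C\mathcal A$ unit balls. Let $W_t$, $\phi_t$ and $F_t$ correspond to $w=t1_{\{d<5\}}$.

*Turning on the screening.* By (14), $F_1\le F_0$. Use the minimizer $\kappa=-w\phi_t$ at $t$ as a trial charge at $t/2$. This gives
$$W_{t/2}\le W_t+\frac t2\int_{d<5}\phi_t^2.$$
The variational principle and Proposition 6 yield $F_{t/2}\le F_t+Ct\mathcal A$.

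Also $0\le W_0-W_t\le\frac t2\int_{d<5}\phi_0^2\le C_S\,t|\mathcal N|^2$, by (14). Since $\langle|\mathcal N|^2\rangle$ is bounded uniformly in $t$, we have $F_t\to F_0$ as $t\to0$. Summing over dyadic $t$ gives $F_0\le F_1+C\mathcal A$.

*Cutting.* Clearly $F_1\le F_U^{\rm dec}$, because both the domain and the class of fields have been restricted.

For the converse, take functions $\zeta,\bar\zeta$ with bounded gradients such that $\zeta^2+\bar\zeta^2=1$, $\zeta=0$ on $\{d\le2\}$ and $\zeta=1$ on $\{d\ge3\}$. Let $\Gamma$ be an equilibrium state at $t=1$. We use localization in Fock space [9, Appendix]. Second quantization of the isometry $u\mapsto(\zeta u,\bar\zeta u)$ maps $\Gamma$ to a state with two marginals, $\Gamma_\zeta$ and $\Gamma_{\bar\zeta}$. They have these properties:

* Their one-body density matrices are $\zeta\gamma\zeta$ and $\bar\zeta\gamma\bar\zeta$, where $\gamma$ is that of $\Gamma$.
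* Their entropies satisfy $\mathsf S(\Gamma)\le\mathsf S(\Gamma_\zeta)+\mathsf S(\Gamma_{\bar\zeta})$.
* A configuration $X'$ of $\Gamma_\zeta$ is obtained from a configuration $X$ of $\Gamma$ by keeping each particle with probability $\zeta(x_i)^2$.

By (3) on $\Omega\cap\{d<3\}$, we have $T\mathsf S(\Gamma_{\bar\zeta})\le\operatorname{tr}(K+|\mathcal N|)\Gamma_{\bar\zeta}+C\mathcal A$. With the IMS formula and (1), this gives
$$\operatorname{tr}K\Gamma_\zeta-T\mathsf S(\Gamma_\zeta)\le\operatorname{tr}K\Gamma-T\mathsf S(\Gamma)+C\mathcal A.$$
The spin term and $U$ change by at most $C$ per removed particle.

Let $(E,\kappa)$ be optimal in (13) for $X$, and let $\tilde\nu'$ be the smeared charge of $X'$. For $X'$ use the trial pair
$$E'=\zeta E,\qquad\kappa'=\zeta(\tilde\nu+\kappa)+\nabla\zeta\cdot E-\tilde\nu'.$$
It satisfies $\operatorname{div}E'=\tilde\nu'+\kappa'$ and vanishes on $\{d<1\}$. On $\{d>4\}$ it equals $(E,\kappa)$, and the integrand of (13) is unchanged. On $\{d\le4\}$ we have $w=1$ and $\kappa=-\phi$. There the integrals, and the lost short-range terms, are bounded by the quantities in (1) and (15).

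So the expectation of $W^{\rm dec}(X')-W_1(X)$ is at most $C\mathcal A$. Thus $F_U^{\rm dec}\le F_1+C\mathcal A$. ∎

From now on $w=\tau=0$.

**Corollary 9.** *Let $\Omega$ and $\Omega'$ be admissible. Let $b$ count the grid cubes that meet both $\Omega\triangle\Omega'$ and $\partial\Omega\cup\partial\Omega'$. Then*
$$|F_U(\Omega)-F_U(\Omega')|\le C\Big(\frac{|\Omega\triangle\Omega'|}r+r^3b+\big||\Omega|-|\Omega'|\big|\Big).$$

*Proof.* Let $\mathcal K$ consist of the cubes meeting $\Omega\triangle\Omega'$. Apart from the $b$ boundary cubes, $n_1$ of them lie in $\Omega\setminus\Omega'$ and $n_2$ lie in $\Omega'\setminus\Omega$. Moreover $r^3|n_1-n_2|\le r^3b+\big||\Omega|-|\Omega'|\big|$. Select $\min(n_1,n_2)$ cubes for each domain. The two decoupled free energies coincide, so Proposition 8 gives the claim. ∎

### The bulk free energy

Let $D'=\Phi(D)$ with $\|\Phi'-I\|\le\frac12$. Let $\mathcal K$ consist of all cubes meeting $LD'$, and select all those contained in it. Then $nr^3/L^3\to|D'|$, and the error in Proposition 8 is at most $C(L^3/r+rL^2)$.

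Let $\mathcal F_r(\mu)$ be the grand canonical free energy of one decoupled cube. For $U=-\mu\cdot\mathcal N$ we have $F_U^{\rm dec}=n\mathcal F_r(\mu)$, so
$$\limsup_{L\to\infty}\Big|\frac{F_U(LD')}{|LD'|}-\frac{\mathcal F_r(\mu)}{r^3}\Big|\le\frac Cr.$$
Both quotients therefore converge to a limit $f^{\rm gc}(\mu,B)$ that does not depend on $D'$. The second converges uniformly for bounded $\mu$. The limit is nonpositive, and it is locally bounded below by (1)–(3).

For $U=U_L$, write $U_L(\sigma)=\max_{|\mu|_\infty\le\Lambda}\mu\cdot(\sigma_L-\sigma)$. This gives
$$F_U^{\rm dec}\ge\max_{|\mu|_\infty\le\Lambda}[\mu\cdot\sigma_L+n\mathcal F_r(\mu)].$$
Conversely, put the same state $\Gamma$ in every cube. By the law of large numbers, its free energy per cube tends to
$$\mathcal E(\Gamma)+\max_{|\mu|_\infty\le\Lambda}\mu\cdot(\lim\sigma_L/n-\operatorname{tr}\mathcal N\Gamma),$$
where $\mathcal E$ is the convex free-energy functional of one cube. By the minimax theorem, the infimum over $\Gamma$ matches the lower bound. Letting $r\to\infty$,
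$$L^{-3}F_{U_L}(LD',B)\to\max_{|\mu|_\infty\le\Lambda}\big[\rho|D|(Z\mu_{\rm e}+\mu_{\rm n})+|D'|f^{\rm gc}(\mu,B)\big].$$

Take $D'=D$ and use (16). This proves that $f^{\rm c}$ exists and is given by the formula in Theorem 1(3). The restriction on $\mu$ can be dropped because $F_L^{\rm c}\ge\mu\cdot\sigma_L+F_L^{\rm gc}$ for every $\mu$.

Henceforth $U$ denotes $U_L$ or $-\mu\cdot\mathcal N$, according to the ensemble. In both cases (16) holds, and
$$\lim_{L\to\infty}L^{-3}F_U(LD',B)=|D|f(B)+O\big(\big||D'|-|D|\big|\big),\tag{21}$$
with an error constant that is locally uniform in $B$.

## 6. Deformations

We regard $A_B$ as the one-form $Bx^1dx^2$. In the next lemma, $F$ is either $F_U$ or a canonical free energy.

**Lemma 10.** *Suppose an equilibrium state for $(\Omega,B)$ satisfies (1) for all $p$. For $|t|\le t_0\le1$, let $\Phi_t$ be a smooth family of diffeomorphisms of $\mathbb R^3$ with $\Phi_0=\mathrm{id}$ and $\|\Phi_t'-I\|\le\frac12$. Let $B_t$ be smooth with $B_0=B$. Suppose that on $\Omega$*
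$$\Phi_t^*A_{B_t}-A_B=\alpha_t+d\lambda_t,\qquad\alpha_0=0.$$
*Suppose there are numbers $\omega_z\in[0,1]$, $z\in\mathbb Z^3$, finitely many of them nonzero, such that on $\mathsf B(z,10)$, for $j=1,2$,*
$$|\partial_t^j\Phi_t'|+|\partial_t^j\Phi_t''|+1_\Omega\big(|\partial_t^j\alpha_t|+|\partial_t^jB_t|\big)\le C\omega_z^j.$$
*Then for some real $c$ and all $|t|\le t_0$,*
$$F(\Phi_t\Omega,B_t)\le F(\Omega,B)+ct+Ct^2\sum_z\omega_z^2.$$

*Proof.* Let $J_t=\det\Phi_t'$. Transport the equilibrium state by the unitary map
$$\Psi_t(\Phi_tX)=\prod_iJ_t(x_i)^{-1/2}e^{ie_i\lambda_t(x_i)}\,\Psi(X).$$
This preserves entropy, spin and particle numbers. We bound the new energy by a function of $t$ that is exact at $t=0$ and has second derivative $O(\sum\omega_z^2)$.

The kinetic energy is
$$\sum_i\frac1{2m_i}\Big\|(\Phi_t')^{-\mathsf T}\big(-i\nabla-e_iA_B-e_i\alpha_t+\tfrac i2\nabla\ln J_t\big)_i\Psi\Big\|^2.$$
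By (1), the second derivative of its expectation is $O(\sum\omega_z^2)$. The same holds for the spin term.

The second derivative of $G_{\rm sr}(\Phi_tx_i-\Phi_tx_j)$ vanishes for $|x_i-x_j|>4$. Otherwise it is at most $C\omega_z^2/|x_i-x_j|$, where $z$ is a lattice point nearest to $x_i$. Use (15).

For the last term of (13) we transport the electric field, as is done for classical gases in [16]. Put
$$\eta_{i,t}(x)=J_t(x)\,\eta(\Phi_tx-\Phi_tx_i).$$
This is a probability density on $\mathsf B(x_i,2)$, and $|\partial_t^j\eta_{i,t}|\le C\omega_z^j$. Solve the Neumann problem on that ball and extend the gradient by zero. This gives a field $E_{i,t}$ with
$$\operatorname{div}E_{i,t}=\eta_{i,t}-\eta_{i,0},\qquad E_{i,0}=0,\qquad\|\partial_t^jE_{i,t}\|_{L^2}\le C\omega_z^j.$$
Let $\hat E_t=E+\sum_ie_iE_{i,t}$. The field $(J_t^{-1}\Phi_t'\hat E_t)\circ\Phi_t^{-1}$ has divergence $\sum_ie_i\eta(\cdot-\Phi_tx_i)$, so it is a trial field in (13). Its energy is $\frac12\int J_t^{-1}|\Phi_t'\hat E_t|^2$, which is optimal at $t=0$. By (1) and (15), the expected second derivative is $O(\sum\omega_z^2)$. ∎

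The next lemma provides the deformations we use. Here $\mathbf n$ is the unit normal of $\partial D$.

**Lemma 11.** *For every $\delta>0$ there are $V\in C_c^\infty(\mathbb R^3;\mathbb R^3)$ and a closed set $\mathcal X\subset\partial D$ of area at most $\delta$ such that:*

* *(a) on a ball containing $\overline D$, the components $V^1,V^2$ do not depend on $x^3$, and $\partial_1V^1+\partial_2V^2=1$;*
* *(b) $\partial D\setminus\mathcal X$ is smooth, and $V$ is tangent to it;*
* *(c) $\int_{\partial D}V\cdot\mathbf n=0$ and $\int_{\partial D}|V\cdot\mathbf n|\le C$, with $C$ independent of $\delta$.*

*Proof.* Take $V_\perp=(V^1,V^2)=(x^1,0)+\nabla^\perp\psi$. Along a suitably oriented arc of $\mathcal C$, the normal component of $\nabla^\perp\psi$ is the arclength derivative of $\psi$. On each arc, let $\psi$ be a primitive of minus the normal component of $(x^1,0)$, multiplied by a cutoff that falls monotonically to zero near the two ends. Extend $\psi$ smoothly to $\mathbb R^2$.

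Then $V_\perp$ is tangent to $\mathcal C$ outside arbitrarily short end pieces. The primitives are bounded, so the $L^1(\mathcal C)$ norm of the normal component is bounded independently of the cutoffs.

The graph part of $\partial D$ is nonempty, since $\int_{\partial D}x^3\mathbf n^3=|D|$. On it put
$$V^3=\frac{-\xi\,V_\perp\cdot(\mathbf n^1,\mathbf n^2)+c\,\xi'}{\mathbf n^3},$$
where $0\le\xi\le1$ and $\xi'\ge0$ are smooth with compact support in that part. Extend $V^3$ smoothly. It does not affect $V\cdot\mathbf n$ on the vertical part.

Choose $\xi=1$ on so large a relatively open set that the rest of the graph part has small area and $|V_\perp|$ has integral at most $1$ over it. Choose $\xi'\ne0$ with small support, and choose $c$ so that the total flux vanishes. The $L^1$ norm of $c\xi'$ is at most that of the remaining normal component. Finally cut $V$ off outside a large ball. ∎

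## 7. Proof of Theorem 1

We will use an elementary fact. Suppose a function on an interval has at every point an upper tangent parabola, with a fixed leading coefficient $C$ and valid within a fixed radius. Then the function minus $Ct^2$ is concave.

### Step 1: semiconcavity at scale $1/L$

Let $\Omega=LD$. Take $\vartheta\in C_c^\infty(\Omega)$ with uniformly bounded derivatives and $\vartheta=1$ at distance greater than $2$ from $\partial\Omega$. Put
$$\Phi_t(x)=x-\frac t{L+t}\,\vartheta(x)\,(x^1,0,0),\qquad B_t=B(1+t/L).$$
For $|t|\le t_0$, with $t_0$ independent of $L$, this is a diffeomorphism mapping $\Omega$ onto itself. Moreover
$$\Phi_t^*A_{B_t}-A_B=\frac{tB}L(1-\vartheta)\,x^1dx^2.$$
Lemma 10 applies with $\omega_z=1$ within distance $20$ of $\partial\Omega$, $\omega_z=1/L$ elsewhere in $\Omega$, and $\omega_z=0$ otherwise. Then $\sum\omega_z^2\le CL^2$. Hence, on compact subintervals of $(0,\infty)$,
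$$B\mapsto F_L(B)-CL^4B^2\quad\text{is concave}.\tag{22}$$

### Step 2: macroscopic deformations

Let $V\in C_c^\infty$ satisfy Lemma 11(a) and $\int_{\partial D}V\cdot\mathbf n=0$. Let $\Phi_t$ be its flow, and put $D_t=\Phi_tD$. Then $|D_t|=|D|+O(t^2)$.

For small $t$ we have $\Phi_t^*(dx^1\wedge dx^2)=e^tdx^1\wedge dx^2$ on a ball containing $\overline D$. So Lemma 10 applies to $x\mapsto L\Phi_t(x/L)$ and $B_t=e^{-t}B$, with $\alpha_t=0$ and $\sum\omega_z^2\le C_VL^3$. By the group property and Proposition 6, it also applies with any small $t$ as the base point. Thus, for
$$\gamma_L(t)=L^{-3}F_U(LD_t,e^{-t}B),$$
the functions $\gamma_L(t)-C_Vt^2$ are concave on a fixed interval around $0$. By (21),
$$\gamma_L(t)\to\gamma(t)=|D|f(e^{-t}B)+O\big(\big||D_t|-|D|\big|\big).$$

First choose $V=(x^1,0,-x^3)$ on a large ball. Then $|D_t|=|D|$, so $t\mapsto f(e^{-t}B)$ is semiconcave near $0$. This proves part 1.

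Let $\mathcal J=[f'_+(B),f'_-(B)]$. For every $V$ as above, $[\gamma'_+(0),\gamma'_-(0)]=-B|D|\,\mathcal J$. Difference quotients of concave functions are monotone. Comparing with fixed small $\pm t$ therefore shows that for any nonzero $t_L\to0$,
$$\operatorname{dist}\Big(\frac{\gamma_L(t_L)-\gamma_L(0)}{t_L},\,-B|D|\,\mathcal J\Big)\to0.\tag{23}$$

### Step 3: restoring the container

Fix $0<|u|\le1$ and a small $\delta$. Take $V$ and $\mathcal X$ from Lemma 11. Put
$$t_L=u/L,\qquad B_L=e^{-t_L}B,\qquad\Omega'=LD_{t_L}.$$
We apply Corollary 9 to $\Omega$ and $\Omega'$, with $r$ fixed and $L\to\infty$. First, $\big||\Omega'|-|\Omega|\big|=O(L)$.

By Lemma 11(b), a trajectory of $V$ can enter or leave $D$ only by meeting $\mathcal X$. So $\Omega\triangle\Omega'$ lies within a bounded distance of $L\mathcal X$. It is contained in the region swept out by the moving boundary. The area formula and Lemma 11(c) give
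$$|\Omega\triangle\Omega'|\le(C+o(1))L^2.$$

Each of the $b$ boundary cubes has area at least $cr^2$ of $\partial\Omega$ or of $\partial\Omega'$ within distance $r$. Since $\mathcal X$ is closed, the part of either boundary within a bounded distance of $L\mathcal X$ has area at most $(\delta+o(1))L^2$. Hence
$$r^2b\le(C\delta+o(1))L^2.$$

The constants $C$ do not depend on $\delta$, because $\Phi_{t_L}\to\mathrm{id}$ in $C^1$. Taking $r=\delta^{-1/2}$ gives
$$|F_U(\Omega',B_L)-F_U(\Omega,B_L)|\le(C\sqrt\delta+o(1))L^2.$$
Together with (16),
$$\big|F_L(B_L)-F_L(B)-L^3(\gamma_L(t_L)-\gamma_L(0))\big|\le(C\sqrt\delta+o(1))L^2.$$
Divide by $|LD|(B_L-B)\sim-uB|D|L^2$, use (23), and then let $\delta\to0$. For each fixed $u$ we obtain
$$\operatorname{dist}\Big(\frac{F_L(B_L)-F_L(B)}{|LD|(B_L-B)},\,\mathcal J\Big)\to0.\tag{24}$$

### Step 4: conclusion

By (22), the quotient in (24) is at most $F'_{L,+}(B)/|LD|+C|u|$ when $B_L>B$. It is at least $F'_{L,-}(B)/|LD|-C|u|$ when $B_L<B$. Let $L\to\infty$ and then $u\to0$:
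$$f'_+(B)\le\liminf\frac{F'_{L,+}(B)}{|LD|},\qquad\limsup\frac{F'_{L,-}(B)}{|LD|}\le f'_-(B).$$
Using an equilibrium state at $B$ as a trial state at nearby fields gives
$$F'_{L,+}(B)\le\langle\partial_BH\rangle\le F'_{L,-}(B).$$
This proves part 2, since a semiconcave function of one variable is differentiable outside a countable set.

The formula in part 3 was proved in Section 5. If $\mu$ is a maximizer at $B$, then $\rho(Z\mu_{\rm e}+\mu_{\rm n})+f^{\rm gc}(\mu,\cdot)$ touches $f^{\rm c}(\rho,\cdot)$ from below at $B$. A semiconcave function touched from below by a function differentiable at the contact point is differentiable there, with the same derivative. Part 2 now gives equality of the two limiting magnetizations. ∎

**Remark (the ideal Fermi gas).** The proof also applies to one fermionic species with the Coulomb terms deleted. Only first moments of $n_z$ and $K_z$ are then needed. They follow from Lemma 4 and (9) with $g=1$ and $\chi=e^{-|x-z|}$. Inequalities (17) and (18), with $\bar\phi=0$, show directly that the canonical sector is good. Sections 5–7 are unchanged apart from the deleted terms.

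For $T>0$, Landau's formula shows that $f^{\rm gc}$ is smooth in $B>0$. So the canonical magnetization of the ideal Fermi gas converges, to the grand canonical limit, for all positive $T$, $\rho$ and $B$. This answers the convergence question in the first closing remark of [1], without the rate obtained there for bosons.
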